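\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,mathpazo,hyperref}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\M}{\mathfrak M}
\newcommand{\p}{\mathfrak p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Homotopy types of theories via oplax colimits of torsors}
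\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The category of models of a complete first-order theory has a classifying space, whose fundamental group is the Lascar group. We show that the simply connected spaces arising in this way, and also the universal covers of all such spaces, are exactly the simply connected realisations of simplicial compact Hausdorff spaces. In particular, every countable simply connected complex occurs, and we determine which abelian groups are higher homotopy groups of a theory.
\end{abstract}

\maketitle

\section*{Introduction}

Every category has a homotopy type, and so every complete first-order theory $T$ has one: the classifying space $|\Mod(T)|$ of its category of models and elementary embeddings. Campion, Cousins and Ye identified the fundamental group of this space with the Lascar group of $T$, and asked which homotopy types are of the form $|\Mod(T)|$ \cite{CCY}. Our aim in this paper is to answer their question for simply connected spaces, with no restriction on dimension or cardinality.

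For abstract elementary classes with amalgamation, every homotopy type occurs \cite{CY21}. First-order theories are more constrained: for instance, it follows from Newelski's work \cite{New} that a countable Lascar group is finite. Much less is known above degree one. The examples computed in \cite{CCY} are aspherical, while dense cyclic orders give $\mathbb{CP}^\infty$ \cite{CY23}. That $|\Mod(T)|$ inherits a topological structure from ultraproducts is also the theme of \cite{Haine}, where it is refined to a condensed anima. Here we are concerned with the homotopy type alone.

Our setting is related to the treatment of ultraproducts by Tarantino and Wrigley \cite{TW}. They obtain the ultracompletion $\tilde\beta C$ of a category as an oplax Kan extension, whose objects are \emph{formal ultraproducts}: a set, a family of objects indexed by it, and an ultrafilter. When $C$ is the one-object groupoid of a group $G$, this is the oplax colimit of the groupoids $B(G^X)$ over the category of ultrafilters. Here the ultrafilter can be viewed as a parameter. Since the parameter ranges over a contractible category, the homotopy type of such a colimit can be computed one value at a time. We work with inverse systems of groups, for which a similar colimit is homotopy equivalent to a category of models.

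We then need a theorem in the style of Kan and Thurston \cite{KT}, but for groups whose homology survives elementary extension. Amalgamated products do not have this property: already $\Z$ loses its homology type in an ultrapower. We use instead groups acting on densely branching trees. These are modelled on the \emph{kaleidoscopic groups} of Duchesne, Monod and Wesolek \cite{DMW}, who found both acyclic examples and non-trivial classes in degree two. Our trees carry, in addition, torsors that are transported along segments. This allows us to form homotopy coequalisers, and so to reach all degrees.

\subsection*{Our contribution}
For a simplicial compact Hausdorff space $K$, we write $|K|$ for the realisation of its underlying simplicial \emph{set}. The main result is the following.

\begin{theorem*}[\ref{thm:main}]
For a simply connected space $X$, the following are equivalent:
\begin{enumerate}
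\item $X\simeq|\Mod(T)|$ for a complete first-order theory $T$;
\item $X$ is equivalent to the universal cover of $|\Mod(T)|$ for a complete first-order theory $T$;
\item $X\simeq |K|$ for a simplicial compact Hausdorff space $K$.
\end{enumerate}
The same holds with $T$ countable and $K$ a simplicial metrisable Stone space.
\end{theorem*}

It follows that every countable simply connected complex is the homotopy type of a countable theory (Corollary \ref{cor:countable}). We also characterise the sequences $(\pi_n|\Mod(T)|)_{n\geq2}$ for arbitrary $T$ (Corollary \ref{cor:groups}), and show that some abelian groups never appear in them (Example \ref{ex:ulm}). We do not determine how a non-trivial Lascar group can act on the universal cover, and that part of the question of \cite{CCY} is left open.

\subsection*{Overview}
The argument is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:ultrasets} shows that the homotopy type of a theory always has a compact model.
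\item Section \ref{sec:torsors} attaches a theory to an inverse system of groups.
\item Section \ref{sec:patterns} introduces \emph{patterns}, and computes the homotopy type of the category of finite trees built from a pattern.
\item Section \ref{sec:real} constructs a group with the homology of that category. The acyclicity results it needs are proved in Appendix \ref{app}.
\item Section \ref{sec:assembly} combines these groups to prove the main theorem.
\item Finally, Section \ref{sec:higher} applies it to higher homotopy groups.
\end{enumerate}

\section{Simplicial ultrasets}\label{sec:ultrasets}

We first fix notation, and then prove the easier direction of the main theorem.

\subsection{Conventions}
Theories may be many-sorted, and we handle size as in \cite{CCY}. From that paper we use that $\pi_1|\Mod(T)|$ is the Lascar group, which has cardinality at most $2^{|T|}$. We write $BG$ both for the groupoid of $G$-torsors and for its classifying space, and we put $B_2=B(\Z/2)$. Homotopy orbits are denoted by $X_{hG}$. We freely use Quillen's Theorem A \cite{Qui}, and Thomason's theorem that the classifying space of an oplax colimit of categories is the homotopy colimit \cite{Tho}.

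We write $X\approx Y$ for a zigzag of integral homology equivalences that is natural in all parameters present. Homotopy colimits preserve this relation. If $X\approx Y$ and both spaces are simply connected, then $X\simeq Y$, since simply connected spaces are local for integral homology \cite{Bou}.

\begin{lemma}\label{lem:orbit}
Let $e$ be a presheaf of non-empty transitive $\Gamma$-sets on a category $\D$, whose category of elements is filtered. Then $B\Gamma\simeq\hocolim_D e(D)_{h\Gamma}$. The resulting map $B\Gamma\to|\D|$ is surjective on $\pi_1$, with kernel generated by the stabilisers. It is a homology equivalence if the stabilisers are acyclic.
\end{lemma}
\begin{proof}
The space $\hocolim_D e(D)$ is contractible, and we take its homotopy orbits. Each $e(D)_{h\Gamma}$ is the classifying space of a stabiliser. The other claims follow from van Kampen's theorem and the spectral sequence of a homotopy colimit.
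\end{proof}

\subsection{Compact models}
Compact Hausdorff spaces are the \emph{ultrasets} of \cite{TW}, that is, the algebras for the ultrafilter monad $\beta$. A simplicial ultraset $K$ is \emph{Stone} if each $K_n$ is a Stone space, and \emph{$1$-reduced} if $K_0$ and $K_1$ are points.

\begin{proposition}\label{prop:necessary}
For every complete theory $T$ there is a simplicial Stone space $K$ with $|\Mod(T)|\simeq|K|$. It is metrisable if $T$ is countable.
\end{proposition}
\begin{proof}
Discard the empty sorts. For a non-empty finite ordered set $u$, let $V(u)$ be the set of terms generated from $\bigcup_{\emptyset\neq v\subsetneq u}V(v)$ by new function symbols $F^u_\varphi$, one for each formula $\varphi(y,\bar x)$. Regard these terms as variables. For a model $M$, let $\Sigma_n(M)$ be the set of assignments $V([n])\to M$ satisfying
\[
\exists y\,\varphi(y,\bar t)\to\varphi(F^v_\varphi(\bar t),\bar t)\qquad(\emptyset\neq v\subseteq[n],\ \bar t\in V(v)).
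\]
Let $S_n$ be the Stone space of complete types of such assignments. Both constructions are semi-simplicial in $n$. Every map $\partial\Delta^n\to\Sigma_\bullet(M)$ extends to $\Delta^n$ by choosing witnesses, so $\Sigma_\bullet(M)$ is contractible.

By the Tarski--Vaught test, an element of $\Sigma_n(M)$ enumerates an elementary submodel. Hence the category of elements of $\Sigma_n$ has one component for each point of $S_n$, and each component has an initial object. Therefore $|\Mod(T)|\simeq\hocolim_M|\Sigma_\bullet(M)|\simeq|S_\bullet|$. Adjoining degeneracies freely involves only finite coproducts, and yields $K$.
\end{proof}

\begin{lemma}\label{lem:telescope}
The following spaces are realisations of $1$-reduced simplicial Stone spaces:
\begin{enumerate}
\item the homotopy colimit of a sequence $Z^0\to Z^1\to\cdots$ of $1$-reduced simplicial Stone spaces;
\item the universal cover of $|K|$, for a simplicial ultraset $K$ with $|K|$ connected.
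\end{enumerate}
If the given spaces are metrisable and Stone, then so is the result.
\end{lemma}
\begin{proof}
(1) The reduced mapping telescope is $1$-reduced. In degree $n$ it is a wedge, over $m$, of finitely many copies of $Z^m_n$. Topologise it as the inverse limit of its finite subwedges. A simplicial operator maps the $m$-th summand continuously into the wedge of the $m$-th and $(m+1)$-st, and so it is continuous.

(2) The bar resolution $\beta^{\bullet+1}K_n\to K_n$ is split on underlying sets. Passing to its diagonal if necessary, we may assume that $K$ is Stone. Each $\Ex^mK$ is then Stone, being defined by finite limits. Fix a vertex, and let $Z^m\subseteq\Ex^mK$ consist of the simplices whose $1$-skeleton lies at that vertex. The union of the $Z^m$ is the Eilenberg subcomplex of the Kan complex $\Ex^\infty K$, which models the universal cover. Now apply (1).
\end{proof}

\section{Oplax colimits of torsors}\label{sec:torsors}

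We now explain how groups give rise to theories. Fix an infinite cardinal $\kappa$ and a directed poset $A$ with $|A|\leq\kappa$, and put $\lambda=(2^\kappa)^+$. Let $\M$ be a structure such that both $\M$ and its language have size at most $\kappa$. Let $\B$ be the category of $\lambda$-saturated elementary extensions of $\M$.

A \emph{pro-set} is an inverse system $X=(X_\alpha)_{\alpha\in A}$ of definable sets and maps, and similarly for a \emph{pro-group}. We call $\alpha$ a \emph{level}, and for $M\in\B$ we put $X(M)=\lim_\alpha X_\alpha(M)$. Consider a system of equations in at most $\lambda$ unknowns, with finitely many parameters from such limits. If each finite part can be solved at each level, then the system can be solved in the limit. We say that this holds \emph{by saturation}.

For a pro-group $\Gamma$, we consider the oplax colimit of the groupoids $B\Gamma(M)$ over $M\in\B$. This resembles the construction of $\tilde\beta(BG)$ in \cite{TW}, with saturated extensions in place of ultrafilters. Adding a torsor to a structure is also a standard source of Lascar groups (cf.\ \cite{Zie}).

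\begin{proposition}\label{prop:theory}
The category $\B$ is contractible, and there is a complete theory $T$ with $|T|\leq\kappa$ and
\[
|\Mod(T)|\simeq\hocolim_{M\in\B}B\Gamma(M).
\]
Suppose moreover that $B\Gamma(M)\approx X$ for a fixed simply connected space $X$, and that no $\Gamma(M)$ has a non-trivial quotient of size less than $\lambda$. Then $|\Mod(T)|\simeq X$.
\end{proposition}
\begin{proof}
Let $T$ consist of the elementary diagram of $\M$, with new sorts $P_\alpha$ axiomatised as an inverse system of $\Gamma_\alpha$-torsors. A formula involves finitely many of the new sorts, and a point of a single $P_\alpha$ at a high enough level identifies all of them with the corresponding groups. Hence $T$ is complete. For the same reason, a map of models is elementary as soon as it is elementary on the old sorts and is a map of systems of torsors.

There is a countably incomplete $\lambda$-good ultrafilter, and ultrapowers by it are $\lambda$-saturated in languages of size at most $\kappa$ \cite[\S6.1]{CK}. This ultrapower functor receives a natural transformation from the identity. So $\B$ is homotopy equivalent to the category of all elementary extensions of $\M$, which has an initial object. Likewise, $\Mod(T)$ is homotopy equivalent to its full subcategory of models whose old sorts lie in $\B$ and for which $\lim P_\alpha\neq\emptyset$. That subcategory is equivalent to the oplax colimit above.

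As $\B$ is contractible, $\pi_1|\Mod(T)|$ is generated by the images of the groups $\Gamma(M)$. It has size less than $\lambda$, so under the further hypotheses it is trivial. Moreover $|\Mod(T)|\approx|\B|\times X\simeq X$.
\end{proof}

\section{Patterns and configurations}\label{sec:patterns}

This section describes three operations on spaces, each as the classifying space of a category of finite trees. They will provide wedges, coequalisers and cones.

\begin{definition}
A \emph{pattern} $\p$ is a group $G$ together with data of one of the following kinds:
\begin{enumerate}
\item[(W)] a family $(H_c,\Xi_c)_{c\in I}$ of groups acting on non-empty sets, in which case we require $G=1$ and call the elements of $I$ \emph{types};
\item[(E)] a pair of homomorphisms $f_1,f_2\colon H\to G$;
\item[(C)] a homomorphism $f\colon N\to G$ and an element $\iota\in G$ with $\iota^2=1$.
\end{enumerate}
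A \emph{morphism} between patterns of the same kind consists of maps of all the sets and groups involved, preserving the structure.
\end{definition}

\begin{definition}
A \emph{node} over $\p$ has a non-empty set of \emph{directions}. It provides a $G$-torsor $P_w$ for each direction $w$, and mutually inverse \emph{transports} $P_w\rightleftarrows P_{w'}$ for distinct directions. A \emph{plain} node has a single $G$-torsor $P=P_w$, with identity transports. A \emph{special} node has the following structure, according to the kind of $\p$.
\begin{enumerate}
\item[(W)] A type $c$, an $H_c$-torsor $Q$, and a point $\xi_w\in Q\times^{H_c}\Xi_c$ for each $w$.
\item[(E)] An $H$-torsor $Q$, an index $\theta(w)\in\{1,2\}$ for each $w$, and a point $q(w,w')=q(w',w)\in Q$ for $w\neq w'$. The torsor $P_w$ is induced from $Q$ along $f_{\theta(w)}$, and the transport matches the two images of $q(w,w')$.
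\item[(C)] An $N$-torsor $R_w$ for each $w$, and a point $r(w,w')\in R_w$ for $w\neq w'$. The torsor $P_w$ is induced from $R_w$ along $f$, and the transport sends $r(w,w')$ to $r(w',w)\iota$.
\end{enumerate}
An \emph{embedding} of nodes is an injection on directions, with isomorphisms of torsors preserving this structure.
\end{definition}

\begin{definition}
A \emph{configuration} is a finite simplicial tree with at least one edge, equipped with:
\begin{enumerate}
\item a node at each vertex, whose directions are the incident edges, and which is plain if the vertex is a leaf;
\item for each edge, an isomorphism between the torsors $P_w$ at its two ends.
\end{enumerate}
These isomorphisms and the transports attach a $G$-torsor to every non-trivial path. An \emph{embedding} of configurations is a median-preserving injection on vertices, with embeddings of nodes that respect the torsors of paths. Thus it may subdivide edges. We write $\D(\p)$ for the resulting category.
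\end{definition}

Inducing torsors makes $\D(\p)$ functorial in $\p$. For an $H$-set $\Xi$, let $K(H,\Xi)$ be the homotopy pushout of
\[
\Xi_{hH}\longleftarrow(\Xi^2)_{hH}\longrightarrow(\Xi^2)_{h(H\times\Z/2)},
\]
where $\Z/2$ exchanges the factors. This is the space of homotopy orbits of the complete graph on $\Xi$, with a copy of $B_2$ attached at each vertex. Let $\Phi(H,\Xi)$ be the mapping cone of $K(H,\Xi)\to BH$, pointed at the cone point. It is simply connected, since that graph is connected.

\begin{proposition}\label{prop:config}
Naturally in $\p$, the space $|\D(\p)|$ is equivalent to:
\begin{enumerate}
\item[(W)] the wedge $\bigvee_{c\in I}\Phi(H_c,\Xi_c)$;
\item[(E)] the homotopy pushout of $BG\leftarrow BH\vee BH\vee B_2\vee B_2\to BH$, where the maps are $(f_1,f_2)$ and $(\id,\id)$ on $BH\vee BH$, and are trivial on the copies of $B_2$;
\item[(C)] the mapping cone of $(f,\iota)\colon BN\vee B_2\to BG$.
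\end{enumerate}
Moreover, configurations with a chosen plain vertex and a trivialisation of its torsor form a contractible category. Those with just a chosen plain vertex have classifying space $BG$, which maps to the space above in the evident way.
\end{proposition}
\begin{proof}
The paths in a finite tree, including the trivial ones, form a contractible poset: apply Theorem A to the subposet of vertices and edges. (The use of paths is suggested by the aligned chains of \cite{BM}.) Separating trivial from non-trivial paths, we find that $|\D(\p)|$ is the homotopy pushout of
\[
\D_v\longleftarrow\D_{vp}\longrightarrow\D_p .
\]
The objects here are configurations with, respectively, a chosen vertex, a chosen vertex on a chosen non-trivial path, and a chosen non-trivial path. Morphisms send the vertex to the vertex, and the path into the path.

We compare this span with
\[
\mathcal H\longleftarrow\K\longrightarrow B(G\times\Z/2).
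\]
The groupoid $\mathcal H$ is the disjoint union of $BG$ with $\coprod BH_c$, $BH$ or a point, according to the kind of $\p$. A vertex is sent to its torsor $P$ or $Q$, if it has one. The category $\K$ consists of the nodes with one or two directions, and a vertex on a path is sent to its node restricted to that path. A path is sent to its torsor and its set of two orientations. We show that all three comparisons are equivalences.

\emph{Vertices.} In a homotopy fibre of $\D_v\to\mathcal H$, the torsor $P$ or $Q$ of the chosen vertex $x$ is trivialised. We attach new edges at $x$, ending in plain leaves, naturally in the configuration $D$.
\begin{itemize}
\item Unless $x$ is special of kind (C), we attach two edges. They get a fixed value of $\xi$ or $\theta$, and we put $q=1$ on all pairs involving them.
\item If $x$ is special of kind (C), we attach an edge $e$ for each ordered pair $(w,w')$ of distinct old directions. We put $R_e=N$ and $r(e,-)=1$. We also put $r(w,e)=r(w,w')$, and $r(v,e)=r(v,w)$ for old directions $v\neq w$.
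\end{itemize}
Both $D$ and the star formed by the new edges embed naturally in the result. The star depends only on the set of new edges. As a functor of $D$, it therefore factors through the contractible category of finite sets of size at least two and injections. Hence the fibre is contractible.

\emph{Paths.} In a homotopy fibre of $\D_p\to B(G\times\Z/2)$, the path is oriented and its torsor is trivialised. Insert two plain vertices at the beginning of each of its edges. This is natural, because an embedding takes an edge to a path, which has a first edge. The inserted vertices form a subconfiguration depending only on the ordered set of edges of the path. Non-empty finite ordered sets and increasing injections form a contractible category, so this fibre is contractible too.

\emph{Vertices on paths.} Fix $n\in\K$ and trivialise its torsors. Given an object of $n\downarrow\D_{vp}$ with chosen vertex $x$, insert a plain vertex next to $x$ in each direction of $n$. Then attach new edges at $x$ as above, except that in kind (C) we put $r(w,e)=1$ whenever $w$ is a direction of $n$. The subconfiguration spanned by $x$ and the new vertices again depends only on the set of new edges. So $n\downarrow\D_{vp}$ is contractible, and Theorem A applies.

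It remains to read off $|\K|$. Its plain part maps by an equivalence to $B(G\times\Z/2)$. The pushout is therefore obtained by attaching the special part of $\mathcal H$ to $BG$ along the special part of $\K$. In kind (W), the latter is $\coprod K(H_c,\Xi_c)$. In kinds (E) and (C), a special node with two directions has no automorphism other than, possibly, the one exchanging them. So the special part of $|\K|$ is $BH\vee BH\vee B_2\vee B_2$ or $BN\vee B_2$. The exchange acts trivially on $Q$, and acts on the torsor of the path by $1$ or $\iota$ respectively. This gives the three formulas. The last two assertions were proved in the step on vertices.
\end{proof}

\section{Realising patterns}\label{sec:real}

We next construct a group with the homology of $\D(\p)$. The properties we impose on it are first-order, so that they pass to pro-groups.

\subsection{Realisations}
Write $[s,t]=sts^{-1}t^{-1}$. Call an element $g$ of a group \emph{evanescent} if, for each $m$, there are elements $t_i,t'_i$ $(i\leq m)$ such that for all $i<j$ we can solve
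\[
g=[t_i^{-1}t_j,s]\,[t_i'^{-1}t'_j,s'].
\]
This is an equational way of ensuring absolute connectedness in the sense of \cite{Gis}.

\begin{definition}\label{def:negligible}
A group is \emph{negligible} if:
\begin{enumerate}
\item for $n\geq1$, each integral $n$-cycle of $\ell^1$-norm at most $s$ in its bar complex bounds a chain of norm at most $b(n,s)$;
\item each of its elements is a product of three evanescent elements.
\end{enumerate}
Here $b$ is the fixed function supplied by Proposition \ref{prop:negligible}.
\end{definition}

\begin{definition}
A \emph{realisation} of $\p$ consists of a directed union $U$ of configurations, a group $\Gamma$ acting on $U$, and a plain vertex $o\in U$ with a trivialisation of its torsor. We require that, for each configuration $D$, the embeddings $D\to U$ form a non-empty transitive $\Gamma$-set with negligible stabilisers.

A \emph{morphism} of realisations over a morphism of patterns is a homomorphism of groups with an equivariant embedding of the induced trees, preserving $o$ and its trivialisation.
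\end{definition}

When the set of types is finite, being a realisation is expressed by a set of first-order sentences. Call a category \emph{admissible} if its hom-sets are finite and all its arrows are both monic and epic.

\begin{proposition}\label{prop:exists}
Let $J$ be a finite admissible category. Every $J$-diagram of countable patterns $\p_j$ lifts to a $J$-diagram of realisations.
\end{proposition}

The proof occupies the next two subsections.

\subsection{Dense trees}
Embeddings that subdivide edges cannot be amalgamated symmetrically. We therefore work with trees in which every edge has been subdivided in advance, as in \cite{DMW}.

Fix $j\in J$, and let $P$ be a torsor for the group $G_j$ of $\p_j$. A \emph{label} on $P$ consists of:
\begin{enumerate}
\item a set $\Sigma$ of arrows out of $j$, closed under postcomposition;
\item for each $u\colon j\to k$ in $\Sigma$, a node $n_u$ over $\p_k$ with two directions $-$ and $+$, and an isomorphism $u_*P\cong P_-$;
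\item compatible isomorphisms $v_*n_u\cong n_{vu}$.
\end{enumerate}
A label is \emph{active} if $\id_j\in\Sigma$, in which case it amounts to a single node. Labels on $P$ form a groupoid with countably many isomorphism classes. We push a label forward along $v\colon j\to j'$ by keeping the nodes $n_{uv}$. Since $v$ is epic, every label on $v_*P$ arises in this way, up to isomorphism. This surjectivity is the reason for allowing inactive labels.

A \emph{line} over $j$ is a $G_j$-torsor $P$ and a countable dense linear order without endpoints, whose points carry labels on $P$, with each isomorphism class occurring densely. We consider lines up to reversal, which exchanges $-$ and $+$. By back-and-forth, any isomorphism between the torsors of two oriented lines extends to an isomorphism of lines. The pushforward of a line is a line.

A \emph{median tree} is a directed union of vertex sets of finite trees along median-preserving injections. A \emph{dense tree} over $j$ is a median tree with at least two points and the following structure.
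\begin{enumerate}
\item Each open segment is a line, compatibly with passage to subsegments.
\item Each point that has an active label, or does not have exactly two directions, carries a node on its set of directions. This node is plain if the point is a leaf. Its torsor $P_w$ is identified with those of the segments leaving along $w$, and it induces the label of the point on every segment through it.
\end{enumerate}
\emph{Embeddings} of dense trees preserve all this structure and have convex image. A dense tree is \emph{finitely spanned} if it is a union of finitely many segments. A \emph{marking} of such a tree chooses, at each point other than a leaf, an ordered pair $(a,b)$ of distinct directions.

\begin{lemma}\label{lem:glue}
Let $\mathbb T$ be a simplicial tree. Suppose given a dense tree $U_v$ for each vertex, and for each edge a marked finitely spanned tree $A_e$ embedded in the trees at its two ends. Then the union of the $U_v$ along the $A_e$ is a dense tree, naturally with respect to automorphisms, pushforward and inclusions of such diagrams.
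\end{lemma}
\begin{proof}
Each point of $U_v$ has a nearest point in each incident $A_e$. So the union is a median tree, and each of its segments is a finite concatenation of old ones. A point without a node acquires no new directions, since it is not a leaf of any $A_e$.

Let $x$ carry a node. Its directions in the union are those it has in the various $U_v$. For a direction $w$, the vertices $v$ such that $U_v$ contains $w$ form a subtree $\mathbb T_w$. The only missing data are $q(w,w')$ or $r(w,w')$, when $x$ is special and $\mathbb T_w\cap\mathbb T_{w'}=\emptyset$. For each edge $e$ on the bridge from $\mathbb T_w$ to $\mathbb T_{w'}$, the tree $A_e$ contains $x$, with a marking $(a_e,b_e)$ there.

Put $r(w,w')=r(w,a_e)$, where $e$ is the first edge of the bridge. If the bridge has a middle edge $e$, put $q(w,w')=q(a_e,b_e)$. If it has two middle edges $e$ and $e'$, put
\[
q(w,w')=\begin{cases}
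q(a_e,a_{e'})&\text{if }a_e\neq a_{e'},\\
q(b_e,b_{e'})&\text{if }a_e=a_{e'}\text{ and }b_e\neq b_{e'},\\
q(a_e,b_e)&\text{otherwise.}
\end{cases}
\]
Each right-hand side is defined in a single $U_v$, and the rule for $q$ is symmetric. Using the resulting transports, every concatenated open segment becomes a line. The rules refer only to the bridge and the markings, which gives naturality.
\end{proof}

\subsection{Existence}
For a group $S$, we regard $S$ as the $0$-th coordinate of $S\Wr\Z=S^\Z\rtimes\Z$.

\begin{proof}[Proof of Proposition \ref{prop:exists}]
We build a sequence of $J$-diagrams of groups $\Gamma_j$ acting on dense trees $U_j$, in which all homomorphisms are injective.

To begin, choose for each $k$ a segment over $k$ with plain ends and trivialised torsor. Let $\Gamma_j=1$. Let $U_j$ be a star with plain centre $o$, having one leg for each arrow $u\colon k\to j$, namely the pushforward of the chosen segment. This is functorial because arrows are monic.

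Given one stage, a \emph{task} at $j$ is a marked finitely spanned tree $A$ embedded in $U_j$, with one of the following. Each describes an edge to be attached to a vertex carrying $(\Gamma_j,U_j)$.
\begin{enumerate}
\item[(a)] An embedding of $A$ in a finitely spanned tree $A'$. The edge has trivial group, and leads to a new vertex carrying $(1,A')$.
\item[(b)] A second embedding $A\to U_j$. The edge is a loop with trivial group.
\item[(c)] The subgroup $S\leq\Gamma_j$ acting trivially on $A$, including its labels and torsors. The edge has group $S$, and leads to a new vertex carrying $S\Wr\Z$, acting trivially on $A$.
\end{enumerate}
At $k\in J$, form the graph of groups with one vertex carrying $(\Gamma_k,U_k)$, and one such edge for each pair of an arrow $u\colon j\to k$ and a task at $j$, pushed forward along $u$. We take one task from each isomorphism class. Let $\Gamma_k'$ be the fundamental group. Its Bass--Serre tree carries a diagram as in Lemma \ref{lem:glue}, and the markings are invariant because edge groups act trivially on edge trees. So $\Gamma'_k$ acts on the union $U'_k$.

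An arrow $k\to k'$ is monic, so it includes the graph of groups at $k$ in that at $k'$, with the same edge groups. By normal forms, it induces an injection of fundamental groups and of Bass--Serre trees. Lemma \ref{lem:glue} then makes $(\Gamma'_k,U'_k)$ a $J$-diagram.

Iterate $\omega$ times, and let $(\Gamma,U)$ be the union at some $j$. Every finitely spanned tree contains a segment with plain ends, and all such segments are isomorphic. By (a), every finitely spanned tree therefore embeds in $U$. By (b), $\Gamma$ is transitive on its embeddings. By (c), the stabiliser of an embedding is locally displaceable in the sense of Appendix \ref{app}.

Now keep only the points of $U$ that carry nodes. A configuration $D$ yields a finitely spanned tree $\hat D$ by filling each edge with a line, and every embedding of $D$ in $U$ extends to $\hat D$. So the embeddings of $D$ form a non-empty transitive $\Gamma$-set. The stabiliser of one of them maps onto the group of automorphisms of $\hat D$ fixing $D$, which is a finite product of line groups. The kernel is locally displaceable, so the stabiliser is negligible by Proposition \ref{prop:negligible}.
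\end{proof}

\subsection{Realisations of pro-patterns}
A \emph{pro-pattern} is an inverse system over $A$ of definable patterns with finite sets of types. For $M\in\B$ its limit $\p(M)$ is a pattern, whose set of types is the limit of these finite sets. We say that we \emph{enlarge} $\M$ when we pass to an elementary extension and add sorts and symbols, keeping the size at most $\kappa$.

\begin{proposition}\label{prop:pro}
Let $J$ be a countable admissible category. After enlarging $\M$, every $J$-diagram of pro-patterns lifts to a $J$-diagram of inverse systems of definable realisations. For any such system $(\Gamma,U,o)$ over $\p$, and any $M\in\B$, the following hold.
\begin{enumerate}
\item $B\Gamma(M)\approx|\D(\p(M))|$.
\item Every homomorphism from $\Gamma(M)$ to a group of size less than $\lambda$ factors through the surjection onto $\pi_1|\D(\p(M))|$.
\item The group $\Gamma(M)$ is transitive on plain vertices, and on ordered pairs of distinct plain vertices. In both cases the stabilisers map onto $G(M)$ with acyclic kernel. Under \textup{(1)}, the stabiliser $\Gamma_o$ of $o$ induces the evident map $BG(M)\to|\D(\p(M))|$.
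\end{enumerate}
These conclusions remain true after any further enlargement.
\end{proposition}
\begin{proof}
The category $J\times A^{\mathrm{op}}$ is admissible. Finitely many of the required sentences involve only a finite full subcategory of it. They can be satisfied by applying Proposition \ref{prop:exists} over a countable elementary substructure of a countable reduct of $\M$. Existence follows by compactness. The rest of the proof uses only the first-order properties of realisations, which gives the last sentence.

An embedding of a configuration $D$ over $\p(M)$ will mean a compatible family of embeddings at all levels. By saturation, such embeddings exist and $\Gamma(M)$ is transitive on them. Given two embedded configurations, their vertices generate under medians a finite tree with plain leaves, which has the same shape at every level. Its torsors have non-empty limits by saturation, so it is again a configuration over $\p(M)$. Thus Lemma \ref{lem:orbit} applies.

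A stabiliser $S$ is a limit of negligible groups. Take a cycle of $S$ of degree $n\geq1$ and norm $s$. A filling of norm at most $b(n,s)$ is a solution of one of finitely many systems of equations. One of these is solvable at cofinally many levels, hence at all levels, hence in $S$. So $S$ is acyclic, which proves (1).

By saturation again,每 element of $S$ is a product of three elements $g$ for which the equations defining evanescence have a solution $(t_i,t_i')_{i<\lambda}$ in $S$. In a group of size less than $\lambda$, two of these pairs have the same image, and then $g$ is killed. This proves (2).

For (3), transitivity and surjectivity follow by considering configurations with one edge. For a pair of vertices, the kernel is the stabiliser of such a configuration. For a single vertex, the kernel acts transitively on the embeddings that preserve this vertex and a trivialisation of its torsor. It is acyclic by Lemma \ref{lem:orbit} and the last part of Proposition \ref{prop:config}. That part also identifies the map induced by $\Gamma_o$.
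\end{proof}

\section{Realising simplicial Stone spaces}\label{sec:assembly}

We are now ready to assemble a prescribed homotopy type. Each operation in Proposition \ref{prop:config} produces unwanted pieces built from $B_2$. To remove them, we carry out the construction for a point at the same time, and take a mapping cone at the end.

Accordingly, objects now come with a superscript $a\in\{0,1\}$ and a map from the object for $a=0$ to that for $a=1$. We omit the argument $M\in\B$. For a pro-group $H$, we write $\overline H$ for the mapping cone of $BH^0\to BH^1$, which is a pointed space. By Propositions \ref{prop:config} and \ref{prop:pro}, a realisation $\Gamma$ of a pattern of kind (E) satisfies
\begin{equation}\label{eq:coeq}
\overline\Gamma\approx\operatorname{hocoeq}\big(\overline H\rightrightarrows\overline G\big),
\end{equation}
where the homotopy coequaliser is taken in pointed spaces.

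Call a pro-group with a non-empty pro-set action $(H,\Xi)$ \emph{balanced} if the maps from $a=0$ to $a=1$ are homology equivalences on $\Xi_{hH}$ and on $(\Xi^2)_{hH}$. The same is then true of $K(H,\Xi)$, and therefore
\begin{equation}\label{eq:wedge}
\operatorname{cone}\big(\Phi(H^0,\Xi^0)\to\Phi(H^1,\Xi^1)\big)\approx\overline H .
\end{equation}

\begin{lemma}\label{lem:balanced}
Let $\Gamma$ realise a pattern with group $G$, and let $(G,\Xi)$ be balanced. Let $\Xi'$ be the set of pairs $(x,\xi)$, where $x$ is a plain vertex with torsor $P_x$ and $\xi\in P_x\times^G\Xi$. Then $(\Gamma_o,\Xi)$ and $(\Gamma,\Xi')$ are balanced, and there are maps
\[
(G,\Xi)\longleftarrow(\Gamma_o,\Xi)\longrightarrow(\Gamma,\Xi').
\]
\end{lemma}
\begin{proof}
The maps come from $o$ and its trivialisation. By Proposition \ref{prop:pro}(3), we have $(\Xi^k)_{h\Gamma_o}\approx(\Xi^k)_{hG}$ and $\Xi'_{h\Gamma}\approx\Xi_{hG}$. Given a pair in $\Xi'^2$, transport the second point to the first vertex, and record whether the two vertices coincide. This gives $(\Xi'^2)_{h\Gamma}\approx(\Xi^2)_{hG}\sqcup(\Xi^2)_{hG}$.
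\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $Z$ be a $1$-reduced simplicial Stone space of weight at most $\kappa$. There is a complete theory $T$ with $|T|\leq\kappa$ and $|\Mod(T)|\simeq|Z|$.
\end{proposition}
\begin{proof}
A clopen subset of some $Z_k$, pulled back along all simplicial operators, determines a levelwise finite quotient of $Z$. Let $A$ be the directed set of pairs $(Z',n)$, where $Z'$ is the quotient determined by finitely many clopen sets and $n\in\N$. Put $Z^0=*$ and $Z^1=Z$. We apply Proposition \ref{prop:pro} countably many times, and work in the union $\M$ of the enlargements.

\emph{Step 1: a cubical decomposition.} Let $\Pc^a$ be the poset of triples $(S',S,z)$, where $\emptyset\neq S'\subseteq S\subseteq\N$ are finite and $z\in Z^a_{|S|-1}$. Order it by enlarging $S'$ and shrinking $S$, taking the corresponding face of $z$.

We claim that $|\Pc^a|\simeq|Z^a|$; this is a form of the unravelling in \cite{Seg}. Forgetting $S'$ is a homotopy equivalence, as it has an adjoint. Forgetting $S$ then maps to the category of simplices of $Z^a$. The comma category at an $n$-simplex is the face poset of the complex of chains in $\N\times[n]$ that increase strictly in the first coordinate and weakly in the second. This complex is contractible, because each finite subcomplex lies in the star of $(i,n)$ for large $i$.

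Write $K(S')=K(1,S')$. It consists of a copy of $B_2$ for each element of $S'$, and an edge for each two-element subset. If $e\subseteq\N$ has one or two elements, the subposet where $e\subseteq S'$ is contracted by
\[
(S',S,z)\geq(e,S,z)\leq(e,e,*),
\]
since $Z$ is $1$-reduced. Hence $\hocolim_{\Pc^a}K(S')$ does not depend on $a$. The pointed homotopy colimit $Y^a$ of the suspensions $\Phi(1,S')$ over $\Pc^a$ is the mapping cone of $\hocolim_{\Pc^a}K(S')\to|\Pc^a|$. Therefore
\begin{equation}\label{eq:cubes}
\operatorname{cone}(Y^0\to Y^1)\simeq\operatorname{cone}(|\Pc^0|\to|\Pc^1|)\simeq|Z|.
\end{equation}

\emph{Step 2: iterated coequalisers.} Let $J_m$ be the admissible category whose objects are the finite subsets of $\{m,m+1,\dots\}$. An arrow $j\to j'$, for $j'\subseteq j$, is a function $j\setminus j'\to\{1,2\}$. Thus $J_m\cong(\bullet\rightrightarrows\bullet)\times J_{m+1}$. The map $(S',S,z)\mapsto S\setminus S'$ is a discrete opfibration $\Pc^a\to J_0$: the value $1$ at $i$ adds $i$ to $S'$, and the value $2$ deletes $i$ from $S$.

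Define a $J_0$-diagram of pro-patterns of kind (W), with all groups trivial. At $j$ and level $(Z',n)$, the types are the triples over $j$ with $z$ taken in $Z'$ (or $z=*$ if $a=0$) and $S'\subseteq[0,n]$, with $\Xi=S'$. There is one further type $\infty$, with $\Xi$ a point, to which all other triples are sent. In the limit, the types are $\infty$ and all the triples over $j$. Let $\Gamma_{0,j}$ realise this diagram. Then
\[
\overline\Gamma_{0,j}\approx\bigvee\big\{\Phi(1,S') : (S',S,z)\text{ over }j,\ z\neq*\big\},
\]
where $*$ denotes the degenerate simplices on the base point. By \eqref{eq:cubes}, the pointed homotopy colimit of these spaces over $J_0$ is $\approx|Z|$.

Recursively, for $j\in J_{m+1}$, let $\Gamma_{m+1,j}$ realise the pattern $\Gamma_{m,j\cup\{m\}}\rightrightarrows\Gamma_{m,j}$ of kind (E). Put $\Gamma_m=\Gamma_{m,\emptyset}$. By \eqref{eq:coeq}, $\overline\Gamma_m$ computes the pointed homotopy colimit over the subsets of $[0,m)$. Let $L_m\leq\Gamma_{m+1}$ be the stabiliser of $o$. By Proposition \ref{prop:pro}(3), in the zigzag
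\begin{equation}\label{eq:zigzag}
\overline\Gamma_0\longleftarrow\overline L_0\longrightarrow\overline\Gamma_1\longleftarrow\overline L_1\longrightarrow\cdots
\end{equation}
the left-pointing maps are homology equivalences, and the right-pointing maps correspond to the inclusions of these subcategories of $J_0$. So the homotopy colimit of \eqref{eq:zigzag} is $\approx|Z|$.

\emph{Step 3: the telescope.} Starting from the trivial group acting on a point, Lemma \ref{lem:balanced} makes all $\Gamma_m$ and $L_m$ into balanced pairs, compatibly with the maps in \eqref{eq:zigzag}. Form two pro-patterns of kind (W). At level $(Z',n)$ both have types $0,\dots,n,\infty$. The type $m$ carries $L_m$ in the first and $\Gamma_m$ in the second, while $\infty$ carries the trivial pair. Types greater than $n$ are sent to $\infty$.

The maps $L_m\to\Gamma_m$ and $L_m\to\Gamma_{m+1}$ give two morphisms between these pro-patterns. Realise this diagram as $L\rightrightarrows V$. By \eqref{eq:wedge},
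\[
\overline L\approx\bigvee_m\overline L_m,\qquad\overline V\approx\bigvee_m\overline\Gamma_m .
\]
Let $H$ realise the pattern $L\rightrightarrows V$ of kind (E). By \eqref{eq:coeq}, $\overline H$ computes the homotopy colimit of \eqref{eq:zigzag}, so $\overline H\approx|Z|$. Two applications of Lemma \ref{lem:balanced} give a balanced pair $(H,\Xi)$. Write $\Phi^a=\Phi(H^a,\Xi^a)$. Then $\operatorname{cone}(\Phi^0\to\Phi^1)\approx|Z|$ by \eqref{eq:wedge}.

\emph{Step 4: the final cone.} Consider the pattern of kind (W) with the single type $(H^0,\Xi^0)$, and the one with two types, both equal to $(H^1,\Xi^1)$. There are two morphisms from the first to the second, exchanged by an involution of the second. This is a diagram over an admissible category. Realise it by groups $N$ and $G'$, with an action of $\Z/2$ on $G'$.

Let $G=G'\rtimes\Z/2$, let $\iota$ generate $\Z/2$, and let $f\colon N\to G$ be induced by the first morphism. The equivalences $BN\approx\Phi^0$ and $BG'\approx\Phi^1\vee\Phi^1$ are naturally pointed, by Proposition \ref{prop:pro}(3). Hence
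\[
BG\approx(\Phi^1\vee\Phi^1)_{h\Z/2}\simeq\Phi^1\vee B_2 ,
\]
and $(f,\iota)$ corresponds to the evident map $\Phi^0\vee B_2\to\Phi^1\vee B_2$. Let $\Gamma$ realise the pattern $(f,\iota)$ of kind (C). Then
\[
B\Gamma\approx\operatorname{cone}(\Phi^0\to\Phi^1)\approx|Z|.
\]

Finally, $\Phi^1\vee\Phi^1$ is simply connected. By Proposition \ref{prop:pro}(2), $G'$ has no non-trivial quotient of size less than $\lambda$. By the same result, such a quotient of $\Gamma$ is a quotient of $G/\langle\!\langle f(N),\iota\rangle\!\rangle$. It is therefore a quotient of $G'$, and so is trivial. Proposition \ref{prop:theory} now provides $T$.
\end{proof}

\begin{remark}
Inverse systems are what allow $Z$ to have infinite dimension. The sizes of fillings in $\Gamma_m$ may grow with $m$, so an elementary extension of a single group containing all of them could acquire new homology. In Step 3, however, each special vertex of the limit either has a definite type $m\in\N$ or has trivial group. No bound uniform in $m$ is needed.
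\end{remark}

\begin{theorem}\label{thm:main}
For a simply connected space $X$, the following are equivalent:
\begin{enumerate}
\item $X\simeq|\Mod(T)|$ for a complete theory $T$;
\item $X$ is equivalent to the universal cover of $|\Mod(T)|$ for a complete theory $T$;
\item $X\simeq|K|$ for a simplicial ultraset $K$.
\end{enumerate}
The same holds with $T$ countable and $K$ metrisable and Stone.
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Proposition \ref{prop:necessary} and Lemma \ref{lem:telescope}(2) show that (2) implies (3). Lemma \ref{lem:telescope}(2) and Proposition \ref{prop:sufficient} show that (3) implies (1). In the metrisable case we take $\kappa=\aleph_0$.
\end{proof}

\section{Higher homotopy groups}\label{sec:higher}

We end with some consequences. The first shows that the restriction on countable Lascar groups has no analogue in higher degrees.

\begin{corollary}\label{cor:countable}
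Every countable simply connected CW complex is equivalent to $|\Mod(T)|$ for a countable complete theory $T$.
\end{corollary}
\begin{proof}
Such a complex is modelled by a countable $1$-reduced simplicial set, which is an increasing union of finite ones. Apply Lemma \ref{lem:telescope}(1) and Theorem \ref{thm:main}.
\end{proof}

For instance, this applies to $K(\mathbb Q,n)$ and $S^n$ for $n\geq2$, and to $BU$.

\begin{definition}
An abelian group $\Pi$ is \emph{$\sigma$-compactly presented} if there is a surjection $\pi\colon S\to\Pi$ from a $\sigma$-compact Hausdorff space, such that
\[
R=\{(x,y,z)\in S^3:\pi x+\pi y=\pi z\}
\]
is $\sigma$-compact.
\end{definition}

Examples are the countable abelian groups, and the quotients of $\sigma$-compact Hausdorff abelian groups by $\sigma$-compact subgroups.

\begin{corollary}\label{cor:groups}
Let $(\Pi_n)_{n\geq2}$ be abelian groups. There is a complete theory $T$ with $\pi_n|\Mod(T)|\cong\Pi_n$ for all $n\geq2$ if and only if each $\Pi_n$ is $\sigma$-compactly presented. In that case $T$ can be chosen with trivial Lascar group.
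\end{corollary}
\begin{proof}
Let $K$ be as in Proposition \ref{prop:necessary}. Let $S$ be the disjoint union, over $m$, of the spaces of $n$-simplices of $\Ex^mK$ with boundary at a base point. It maps onto $\pi_n|K|$. Each equation $\pi x+\pi y=\pi z$ is witnessed by an $(n+1)$-simplex of some $\Ex^mK$, so $R$ is $\sigma$-compact.

Conversely, take a presentation of $\Pi_n$. Every compact Hausdorff space is a quotient of a Stone space, so we may assume that $S$ and $R$ are increasing unions of Stone spaces $S_m$ and $R_m\subseteq S_m^3$. Form the simplicial set with one vertex, an $n$-sphere for each $x\in S$, and an $(n+1)$-simplex with faces $(x,z,y,*,\dots,*)$ for each $(x,y,z)\in R$. It is $(n-1)$-connected, and its $n$-th homotopy group is $\Pi_n$. It is also a sequential colimit of simplicial Stone spaces.

Apply $\Ex^\infty$, pass to the Eilenberg subcomplex, and take the $(n+1)$-coskeleton. This gives a $K(\Pi_n,n)$ which is the colimit of a sequence $(Z^{n,m})_m$ of $1$-reduced simplicial Stone spaces. The colimit over $m$ of $\prod_{2\leq n\leq m}Z^{n,m}$ is simply connected and has homotopy groups $\Pi_n$. Conclude by Lemma \ref{lem:telescope}(1) and Theorem \ref{thm:main}.
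\end{proof}

\begin{example}\label{ex:ulm}
A reduced abelian $p$-group $\Pi$ with $p^{\omega_1}\Pi\neq0$ is not a higher homotopy group of any theory. Such groups exist, since reduced $p$-groups have arbitrary Ulm length \cite{Fuchs}.

Indeed, given a presentation, write $\{(x,y):\pi x=p\cdot\pi y\}$ as a union of compact sets $D_i$ $(i\in\N)$. Choose $x_0$ with $0\neq\pi x_0\in p^{\omega_1}\Pi$. Consider the countable tree of sequences $(i_1,\dots,i_k)$ for which there are $x_1,\dots,x_k$ with $(x_{l-1},x_l)\in D_{i_l}$ for all $l$. If it were well-founded, induction on $\gamma$ would show that such a sequence has rank at least $\gamma$ whenever $\pi x_k\in p^\gamma\Pi$. Its root would then have uncountable rank, which is impossible. So the tree has an infinite branch. By compactness, $\pi x_0$ begins an infinite chain of divisions by $p$, contradicting that $\Pi$ is reduced.
\end{example}

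\appendix
\section{Acyclic groups of automorphisms}\label{app}

This appendix supplies the function $b$ of Definition \ref{def:negligible}. The arguments adapt Mather's infinite repetition trick \cite{Mather}, and the study of homeomorphisms of the line in \cite{McDuff,FMN}.

Call a subgroup $S\leq\Gamma$ \emph{displaceable} if its inclusion extends to a homomorphism $S\Wr\Z\to\Gamma$. Call $\Gamma$ \emph{locally displaceable} if all its finitely generated subgroups are displaceable. Let $t\in S\Wr\Z$ be the shift that lowers coordinates by one. For $m\geq1$, let $\psi_m(g)$ have entry $g$ at the coordinates $m,2m,\dots$, and $1$ elsewhere. Then $\psi_m$ is a homomorphism whose image commutes with $S$, and
\begin{equation}\label{eq:commutator}
g=[t^m,\psi_m(g)]\qquad(g\in S).
\end{equation}

A group is \emph{binate} if each finitely generated subgroup admits a homomorphism $\psi$ to the group, and an element $t$, with $g=[t,\psi(g)]$ for all $g$ in the subgroup. Binate groups are acyclic \cite{Ber}. Locally displaceable groups are binate by \eqref{eq:commutator}, and ultraproducts of binate groups are binate.

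Let $\Omega$ be a countable dense order without endpoints, labelled by objects of a groupoid with countably many isomorphism classes, each occurring densely. Its \emph{line group} $E(\Omega)$ consists of the order automorphisms $h$ equipped with isomorphisms from the label of each $x$ to that of $hx$. Every open interval of $\Omega$ is isomorphic to $\Omega$.

The elements supported in a locally finite family of bounded intervals with disjoint closures form a displaceable subgroup. To see this, enlarge the intervals slightly. Then choose $t$ supported in the enlargements, such that the translates of each interval by the powers of $t$ are disjoint.

\begin{lemma}\label{lem:line}
Each element of a line group is a product of three elements of displaceable subgroups. Every reduced product of line groups, over any proper filter, is acyclic.
\end{lemma}
\begin{proof}
Given $h$, choose a family of intervals $I_k$ $(k\in\Z)$ as above, unbounded in both directions, and points $x_k$ with $x_k,hx_k\in I_k$. Some $h_1$ supported in $\bigcup I_k$ agrees with $h$ on the $x_k$ and their labels. Then $h_1^{-1}h$ is the product of its restrictions to the even and to the odd intervals between the $x_k$. This proves the first claim.

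Let $E$ be a reduced product of groups $E(\Omega_i)$. Let $\mathcal S$ be the corresponding reduced product of the categories of labelled orders of type $\omega$ and their embeddings. For $D\in\mathcal S$, let $e(D)$ be the reduced product of the sets of cofinal embeddings into $\Omega_i$. A union of two cofinal subsets of type $\omega$ is again such a subset, so Lemma \ref{lem:orbit} applies.

We show that $\mathcal S$ is contractible. It suffices to contract a functor $F$ from a finite poset. Lift it to a product of the factors, and work in each coordinate. Identify every $F(p)$ with $\omega$, so that the transition maps $u$ satisfy $u(n)\geq n$. Choose $n_0<n_1<\cdots$ with $u(n_k)<n_{k+1}$ for all of them.

For a chain $\sigma=(p_0<\dots<p_m)$, let $F'(\sigma)$ be $F(p_m)$ with new points $(k,p_l)$, all with one fixed label. The point $(k,p_l)$ is placed immediately after the image of $n_k\in F(p_l)$, and new points in the same gap are ordered by decreasing $l$. This is functorial in $\sigma$. The new points form the lexicographic order $\omega\times\sigma^{\mathrm{op}}$. Thus $F'$ receives natural transformations from $F\circ\max$, and from a functor that factors through the contractible category of non-empty finite ordered sets and increasing injections. That factorisation is the same in every coordinate, so $F$ is null-homotopic.

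Now suppose that all reduced products of line groups have vanishing reduced homology below degree $n\geq1$. The stabilisers in $e(D)$ are again such reduced products. By the spectral sequence of Lemma \ref{lem:orbit}, $H_n(E)$ is generated by classes coming from them. A stabiliser is the product of three factors: one supported on initial intervals $(-\infty,x_i)$, and two supported on the subsequent even and odd intervals. By the K\"unneth formula, $H_n$ is additive on this product.

Let $S$ be one of the last two factors, with inclusion $\epsilon\colon S\to E$. It is a reduced product of displaceable subgroups. So there is a homomorphism $\psi\colon S\to E$ commuting with $\epsilon$, such that $\epsilon\cdot\psi$ is conjugate to $\psi$. By K\"unneth again, $\epsilon_*+\psi_*=\psi_*$ on $H_n(S)$, and so $\epsilon_*=0$.

Hence $H_n(E)$ is generated by classes supported on intervals $(-\infty,x_i)$. Apply the mirror image of this conclusion to the line groups of those intervals. We find that $H_n(E)$ is generated by classes supported on bounded intervals $(y_i,x_i)$. These vanish by the previous paragraph.
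\end{proof}

\begin{proposition}\label{prop:negligible}
There is a function $b$ for which the following holds. If a group $S$ has a locally displaceable normal subgroup $S_0$, and $S/S_0$ is a finite product of line groups, then $S$ is negligible.
\end{proposition}
\begin{proof}
An ultraproduct of such groups has a binate normal subgroup whose quotient is a reduced product of line groups. It is therefore acyclic by Lemma \ref{lem:line}. If no bound $b(n,s)$ existed for some $n$ and $s$, then by \L o\'s's theorem an ultraproduct of counterexamples would contain a cycle that is not a boundary.

By Lemma \ref{lem:line}, each element of $S$ is a product of three elements $g$ whose images lie in displaceable subgroups of $S/S_0$. Lifting \eqref{eq:commutator}, we get $g=[t^m,s_m]k_m$ with $k_m\in S_0$ for every $m\geq1$. Any finitely many of the $k_m$ lie in a displaceable subgroup, so for these we have $k_m=[t'^m,s_m']$ with a common $t'$. Taking $t_i=t^i$ and $t_i'=t'^i$ shows that $g$ is evanescent.
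\end{proof}

\end{document}
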